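\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal A}
\newcommand{\sK}{\mathcal K}
\newcommand{\sO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\title[Intersection complexes and Frobenius liftings]{Intersection de Rham complexes and the space of Frobenius liftings}
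\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the de Rham-Higgs comparison theorem of Sheng-Zhang for intersection complexes in characteristic $p$, in its original generality. On the affine bundle of Frobenius liftings, the local comparison maps become a single morphism of complexes. The Poincar\'e lemma for polynomial forms of weight less than $p$ brings this morphism back to the base, and no higher homotopies are needed. We also include the deduction of the $E_1$-degeneration theorem and the Kodaira-Saito vanishing theorem for periodic bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The intersection cohomology of a polarized variation of Hodge structure with unipotent local monodromies is computed by a subcomplex of its logarithmic de Rham complex \cite{CKS,KK}. Sheng-Zhang \cite{SZ} discovered that this subcomplex makes sense in positive characteristic and is compatible with the inverse Cartier transform. The purpose of this note is to give a short proof of that compatibility.

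Throughout, $k$ is a perfect field of characteristic $p>0$, $X$ is a smooth variety of dimension $n$ over $k$, and $D\subset X$ is a reduced normal crossing divisor, not necessarily simple. We fix a lifting $(\tilde X,\tilde D)$ of the pair to $W_2(k)$. A prime denotes the Frobenius twist, and $F:X\to X'$ is the relative Frobenius. The model for the comparison is the following generalization of the decomposition theorem of Deligne-Illusie \cite{DI}.

\begin{theorem}[Ogus-Vologodsky \cite{OV}, Schepler \cite{Sch}]\label{OVS}
Let $(E,\theta)$ be a logarithmic Higgs module on $(X',D')$, nilpotent of level $\leq\ell\leq p-1$, and let $(H,\nabla)=C^{-1}(E,\theta)$ be its inverse Cartier transform. Then $\tau_{<p-\ell}F_*\Omega^*(H,\nabla)\cong\tau_{<p-\ell}\Omega^*(E,\theta)$ in $D(X')$.
\end{theorem}

The main theorem of Sheng-Zhang \cite[Theorem A, Corollary 3.6]{SZ} says that the same holds for the intersection subcomplexes. The module $E$ is not assumed to be locally free, or even quasi-coherent.

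\begin{theoremA}[Corollary \ref{comparison}]
For $(E,\theta)$ and $(H,\nabla)$ as in Theorem \ref{OVS}, there is an isomorphism
$$
\tau_{<p-\ell}F_*\Omega^*_{int}(H,\nabla)\cong\tau_{<p-\ell}\Omega^*_{int}(E,\theta)\quad\text{in }D(X').
$$
\end{theoremA}

Each local lifting of Frobenius gives a local comparison map, and the difficulty is to glue these maps. Sheng-Zhang do so with an $\infty$-homotopy, given by an explicit solution of a two-parameter recursion in a universal ring. The verification of that solution occupies the companion paper \cite{SZ2}. The later work of Zhang \cite{Zh} extends the same method, and we know of no other proof of Theorem A.

We work instead on the affine bundle $Y\to X$ whose sections are the Frobenius liftings. Over $Y$ there is a tautological lifting, so the local formula defines one global morphism $\Phi$. Locally $Y=X\times\A^n$. Inside the de Rham complex of $Y$ with coefficients in $H$, let $\sK^*$ be the tensor product of $\Omega^*_{int}(H,\nabla)$ with the forms on $\A^n$ of total degree $<p$ in the coordinates and their differentials. The isomorphism of Theorem A is
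$$
\tau_{<p-\ell}\Omega^*_{int}(E,\theta)\xrightarrow{\ \Phi\ }\tau_{<p-\ell}F_*\sK^*\longleftarrow\tau_{<p-\ell}F_*\Omega^*_{int}(H,\nabla).
$$
The right arrow is a quasi-isomorphism by the Poincar\'e lemma. The left arrow can therefore be tested on a single local section of $Y$. There Cartan's homotopy formula suffices, in place of the scalarization and the determinant computations of \cite[\S3.3]{SZ}. Theorem \ref{OVS} is not used, and no result of \cite{SZ,SZ2} is used.

The closest antecedent of this argument is the proof of Theorem \ref{OVS} in \cite[\S2.5]{OV}, which uses a filtered double complex built from the functions on $Y$. The use of $Y$ and of a bound on the degree along its fibres comes from there. The exponential formula for $C^{-1}$ is due to Lan-Sheng-Zuo \cite{LSZ}. The decomposition by exponents modulo $p$ in \S\ref{sec Cartier} is the classical one behind the Cartier isomorphism (\cite[Theorem 7.2]{Katz}; with coefficients, compare the proof of \cite[Theorem 4.4]{Shiho}). What we add is the complex $\sK^*$, together with the observation that the gluing needs only two closure properties of intersection complexes. Closure under multiplication by forms without poles makes $\sK^*$ well defined. Closure under contraction with logarithmic vector fields makes $\Phi$ land in it.

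Sheng-Zhang draw two consequences from Theorem A for periodic bundles, whose definition is recalled in \S\ref{sec periodic}.

\begin{theoremB}[Corollary \ref{BC} (i)]
Suppose that $X$ is proper. If $(H,\nabla,Fil)$ is a periodic de Rham bundle with $n+\rank H\leq p$, then the spectral sequence of the filtered complex $\Omega^*_{int}(H,\nabla)$ degenerates at $E_1$.
\end{theoremB}

\begin{theoremC}[Corollary \ref{BC} (ii)]
Suppose that $X$ is projective and $L$ is an ample line bundle. If $(E,\theta)$ is a periodic Higgs bundle with $n+\rank E\leq p$, then $\HH^i(X,\Omega^*_{int}(E,\theta)\otimes L)=0$ for $i>n$.
\end{theoremC}

Section 2 recalls intersection complexes and proves the closure properties. Section 3 proves Theorem A. Section 4, which is not needed for Theorem A, deduces Theorems B and C. It follows \cite[\S4]{SZ} and is included so that all three theorems have complete proofs here.

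\section{Intersection $\lambda$-complexes}

Write $\Omega^\bullet_{\log}=\Omega^\bullet_{X/k}(\log D)$. Let $\lambda\in k$, and let $M$ be an $\sO_X$-module with an integrable $\lambda$-connection $\nabla:M\to\Omega^1_{\log}\otimes M$. Thus $\nabla$ is a connection for $\lambda=1$ and a Higgs field for $\lambda=0$. The complex $\Omega^*(M,\nabla)$ is $\Omega^\bullet_{\log}\otimes M$ with the differential
\begin{equation}\label{differential}
\nabla(\omega\otimes s)=\lambda\,d\omega\otimes s+(-1)^{\deg\omega}\omega\wedge\nabla s.
\end{equation}

\subsection{The local definition}
A \emph{chart} is an \'etale $X$-scheme $U$ with an \'etale map $t=(t_1,\dots,t_n):U\to\A^n$ such that $D|_U=\mathrm{div}(t_1\cdots t_n)$. Some of the divisors $D_i=\mathrm{div}(t_i)$ may be empty. Charts cover $X$. We keep the same letters for objects pulled back to $U$.

Put $\omega_i=d\log t_i$ and write $\nabla=\sum_i\omega_i\otimes\nabla_i$. The operators $\nabla_i$ commute with each other, and
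\begin{equation}\label{commutation}
\nabla_jt_i=t_i(\nabla_j+\lambda\delta_{ij}).
\end{equation}
For $I\subset\{1,\dots,n\}$, let $t_I$, $\nabla_I$ and $\omega_I$ be the products over $i\in I$, taken in increasing order. Following \cite[\S2]{SZ}, we define on $U$
\begin{equation}\label{int}
\Omega^\bullet_{int}(M,\nabla)=\bigoplus_I\omega_I\otimes M_I,\qquad M_I=\sum_{J\subset I}t_{I-J}\nabla_JM.
\end{equation}

\begin{lemma}\label{closure}
On a chart the following hold.
\begin{itemize}
\item[(i)] $M_I$ is an $\sO_U$-submodule stable under every $\nabla_j$, and $M_I\subset M_J$ for $J\subset I$.
\item[(ii)] The module \eqref{int} is stable under $\nabla$, under multiplication by $\Omega^\bullet_{U/k}$, and under the contraction $\iota_i$ with $t_i\partial/\partial t_i$.
\item[(iii)] The module \eqref{int} is independent of $t$ and commutes with \'etale pullback.
\end{itemize}
\end{lemma}

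\begin{proof}
Put $P_iM=t_iM+\nabla_iM$. The map $M\to M/t_iM$ induced by $\nabla_i$ is the residue of $\nabla$ along $D_i$. It is $\sO_U$-linear, and $P_iM$ is the inverse image in $M$ of its image. Hence $P_iM$ is a submodule which depends only on $D_i$ and commutes with \'etale pullback. By \eqref{commutation} it is stable under every $\nabla_j$, so the operations $P_i$ can be iterated, and $M_I=(\prod_{i\in I}P_i)M$ in any order. This gives (i), and hence stability under $\iota_i$.

For $i\notin I$, both $t_i$ and $\nabla_i$ send $M_I$ into $M_{I\cup\{i\}}$. This gives the rest of (ii), because $dt_i=t_i\omega_i$ and
\begin{equation}\label{Koszul}
\nabla(\omega_I\otimes s)=\sum_{i}\omega_i\wedge\omega_I\otimes\nabla_is.
\end{equation}

By (i) and (ii), the module \eqref{int} is the sum over $I$ of the images of $\Omega^\bullet_{U/k}(\log\sum_{i\in I}D_i)\otimes M_I$. Near a given point, this description involves only the branches of $D$ through that point. This proves (iii).
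\end{proof}

\subsection{Descent}
There is a unique subcomplex $\Omega^*_{int}(M,\nabla)\subset\Omega^*(M,\nabla)$, with $\sO_X$-submodules as terms, whose pullback to each chart is \eqref{int}. It is the \emph{intersection $\lambda$-complex} of \cite{SZ}.

For quasi-coherent $M$, this follows from Lemma \ref{closure} and \'etale descent. For arbitrary $M$, apply descent to the module $M_x$ over $\Spec\sO_{X,x}$. It gives a submodule $S_x\subset\Omega^\bullet(M,\nabla)_x$ such that $S_x\otimes\sO_{U,u}$ is the stalk of \eqref{int} at each point $u$ of a chart lying over $x$. By faithful flatness, a section has its germ in $S_x$ exactly when its pullback has its germ in that stalk. Since \'etale maps are open, this is an open condition on $x$. So the $S_x$ are the stalks of a subsheaf, which is the required one.

\section{De Rham-Higgs comparison theorem}

For an \'etale map $g:U\to X$ one has $U=X\times_{X'}U'$. As $F$ is a finite homeomorphism, $F_*$ is exact and $g'^*F_*=F_*g^*$ on all $\sO_X$-modules. Every construction below commutes with \'etale pullback. By faithful flatness, inclusions and quasi-isomorphisms between the resulting complexes of $\sO_{X'}$-modules may therefore be checked on charts.

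\subsection{The inverse Cartier transform}\label{sec inverse}
Put $\Omega'=\Omega^1_{X'/k}(\log D')$. A \emph{lifting} $\alpha$ over an \'etale $X$-scheme $U$ is a $W_2(k)$-morphism $\tilde F_\alpha:\tilde U\to\tilde U'$ which lifts $F$ and satisfies $\tilde F_\alpha^*\tilde D'=p\tilde D$. We use the following standard facts (\cite[\S\S2, 4.2]{DI}, \cite[\S\S9--10]{EV}). Liftings form a torsor under the vector bundle dual to $F^*\Omega'$, so they exist on affine open subsets. The divided differential $\zeta_\alpha=p^{-1}\tilde F_\alpha^*$ and the difference $h_{\alpha\beta}$ of two liftings are $\sO_{X'}$-linear maps
$$
\zeta_\alpha:\Omega'\to F_*\Omega^1_{\log},\qquad h_{\alpha\beta}:\Omega'\to F_*\sO_X,
$$
defined where the liftings are, and they satisfy
\begin{equation}\label{DI}
d\zeta_\alpha=0,\qquad\zeta_\beta-\zeta_\alpha=dh_{\alpha\beta},\qquad h_{\alpha\beta}+h_{\beta\gamma}=h_{\alpha\gamma}.
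\end{equation}
From now on we use only charts whose coordinates lift to functions $\tilde t_i$ with $\tilde D|_{\tilde U}=\mathrm{div}(\tilde t_1\cdots\tilde t_n)$. These still cover $X$. Such a chart has the \emph{standard lifting} $\tilde t_i'\mapsto\tilde t_i^{\,p}$, for which $\zeta_\alpha(\omega_i')=\omega_i$.

Let $(E,\theta)$ be as in Theorem \ref{OVS}. In a local basis $\eta_1,\dots,\eta_n$ of $\Omega'$, write $\theta=\sum_i\eta_i\otimes\theta_i$. Nilpotence of level $\leq\ell$ means that every product of $\ell+1$ of the commuting operators $\theta_i$ is zero. For an $\sO_{X'}$-linear map $u$ from $\Omega'$ to functions or to forms, put $u(\theta)=\sum_iu(\eta_i)\otimes\theta_i$. This does not depend on the basis. Let $\exp$ be the exponential series truncated after degree $p-1$. Since $\ell<p$, for function-valued $u$ and $v$ we have
\begin{equation}\label{exp}
\begin{aligned}
\exp(u(\theta)+v(\theta))&=\exp(u(\theta))\exp(v(\theta)),\\
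d\exp(u(\theta))&=(du)(\theta)\exp(u(\theta)),
\end{aligned}
\end{equation}
where $d$ acts on the coefficients of the monomials in the $\theta_i$.

As in \cite[\S3.2]{SZ}, we use the description of $(H,\nabla)=C^{-1}(E,\theta)$ by exponential twisting (\cite{LSZ}, \cite[Appendix]{LSYZ}).\footnote{The convention of \cite{OV} differs by $\theta\mapsto-\theta$. Multiplication by $(-1)^q$ in degree $q$ identifies the two Higgs complexes and their intersection subcomplexes.} The module $H$ is glued from local copies of $F^*E$. Each lifting $\alpha$ over $U$ gives an isomorphism $j_\alpha:F^*E|_U\to H|_U$, and for sections $e$ of $E$,
\begin{equation}\label{twisting}
\nabla j_\alpha(e)=j_\alpha(\zeta_\alpha(\theta)e),\qquad j_\beta=j_\alpha\circ\exp(h_{\alpha\beta}(\theta)).
\end{equation}
Here and below, $j_\alpha$ is extended linearly over forms.

\subsection{The space of Frobenius liftings}
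Let $\pi:Y\to X$ be the total space of the torsor of liftings. Concretely, each lifting $\alpha$ over $U$ identifies $Y|_U$ with $\Spec\Sym(F^*\Omega'|_U)$. The inclusion of the linear functions is a map $y_\alpha:\Omega'\to F_*\pi_*\sO_Y$ over $U'$, and these vector bundles are glued by the translations
\begin{equation}\label{translation}
y_\alpha=h_{\alpha\beta}+y_\beta.
\end{equation}
Put $\sA^\bullet=\pi_*\Omega^\bullet_{Y/k}(\log\pi^{-1}D)$. Formula \eqref{differential}, with $\lambda=1$, makes $\sA^\bullet\otimes_{\sO_X}H$ into a complex $\sA^*(H)$. Its differential is $\sO_{X'}$-linear.

A \emph{trivialization} over $U$ is a lifting $\alpha$ together with a basis $\eta_i$ of $\Omega'$. The functions $y_i=y_\alpha(\eta_i)$ identify $Y|_U$ with $U\times\A^n$. If $R^*$ denotes the de Rham complex of $k[y_1,\dots,y_n]$, we obtain an equality of complexes over $U$,
$$
\sA^*(H)=R^*\otimes_k\Omega^*(H,\nabla).
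$$
Give each $y_i$ and each $dy_i$ \emph{weight} one. The differential of $R^*$ preserves weights. Let $R^*_{<p}$ be the part of weight $<p$, and put
\begin{equation}\label{K}
\sK^*=R^*_{<p}\otimes_k\Omega^*_{int}(H,\nabla).
\end{equation}
Let $\rho:\sK^*\to\Omega^*_{int}(H,\nabla)$ be the morphism of complexes over $U$ which sets all $y_i$ and $dy_i$ equal to zero.

\begin{lemma}\label{Poincare}
The subcomplex \eqref{K} of $\sA^*(H)$ is independent of the trivialization, so it is defined on all of $X$. The inclusion $\Omega^*_{int}(H,\nabla)\to\sK^*$ is a quasi-isomorphism, and so is each of its local left inverses $\rho$.
\end{lemma}

\begin{proof}
By \eqref{translation}, the coordinates $z_i$ of another trivialization satisfy
$$
z_i=b_i+\sum_jc_{ij}y_j,\qquad dz_i=db_i+\sum_j(y_j\,dc_{ij}+c_{ij}\,dy_j)
$$
with $b_i,c_{ij}\in\sO_U$. So a monomial of weight $<p$ in the $z_i$ and $dz_i$ lies in $R^\bullet_{<p}\otimes_k\Omega^\bullet_{U/k}$. Forms without poles preserve $\Omega^\bullet_{int}(H,\nabla)$ by Lemma \ref{closure} (ii). Hence the complex defined by $z$ is contained in the one defined by $y$, and they are equal by symmetry.

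Let $\iota$ be the contraction of $R^*$ with the Euler field $\sum_iy_i\partial/\partial y_i$. On the part of weight $w$ we have $d\iota+\iota d=w$, which is invertible for $0<w<p$. So $R^*_{<p}$ is the direct sum of $k$ and a contractible complex. The remaining assertions follow.
\end{proof}

Over $Y$, the dependence of $\zeta_\alpha$ and $j_\alpha$ on the lifting can be removed. Define
$$
\zeta=\zeta_\alpha+dy_\alpha,\qquad j=j_\alpha\circ\exp(y_\alpha(\theta)).
$$

\begin{lemma}\label{Phi}
The maps $\zeta:\Omega'\to F_*\sA^1$ and $j:E\to F_*\sA^0(H)$ are independent of $\alpha$. They define a morphism of complexes of $\sO_{X'}$-modules
$$
\Phi:\Omega^*(E,\theta)\to F_*\sA^*(H),\qquad
\xi_1\wedge\dots\wedge\xi_q\otimes e\mapsto\zeta(\xi_1)\wedge\dots\wedge\zeta(\xi_q)\cdot j(e).
$$
\end{lemma}

\begin{proof}
By \eqref{DI}--\eqref{translation},
\begin{align*}
\zeta_\alpha+dy_\alpha&=\zeta_\alpha+dh_{\alpha\beta}+dy_\beta=\zeta_\beta+dy_\beta,\\
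j_\alpha\exp(y_\alpha(\theta))&=j_\alpha\exp(h_{\alpha\beta}(\theta))\exp(y_\beta(\theta))=j_\beta\exp(y_\beta(\theta)).
\end{align*}
By \eqref{exp} and \eqref{twisting},
$$
\nabla j(e)=j_\alpha\big((dy_\alpha+\zeta_\alpha)(\theta)\exp(y_\alpha(\theta))e\big)=\sum_i\zeta(\eta_i)\,j(\theta_ie)=\Phi(\theta e).
$$
So $\Phi$ commutes with the differentials in degree zero. It does so in every degree because the forms $\zeta(\xi)$ are closed.
\end{proof}

\begin{theorem}\label{main}
The morphism $\Phi$ restricts to a quasi-isomorphism
$$
\tau_{<p-\ell}\Omega^*_{int}(E,\theta)\to\tau_{<p-\ell}F_*\sK^*.
$$
\end{theorem}

Together with Lemma \ref{Poincare}, this gives Theorem A at once.

\begin{corollary}\label{comparison}
The complexes $\tau_{<p-\ell}F_*\Omega^*_{int}(H,\nabla)$ and $\tau_{<p-\ell}\Omega^*_{int}(E,\theta)$ are isomorphic in $D(X')$, functorially in $(E,\theta)$.\qed
\end{corollary}

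We prove Theorem \ref{main} after one local computation.

\subsection{Cartier isomorphism}\label{sec Cartier}
In this subsection we work on a chart $U$. We use the trivialization given by the standard lifting $\alpha$ and the basis $\omega_i'$, and we identify $H$ with $F^*E$ by $j_\alpha$.

\begin{proposition}\label{Cartier}
The formula $\varphi(\omega'_I\otimes e)=\omega_I\otimes e$ defines a quasi-isomorphism $\varphi:\Omega^*_{int}(E,\theta)\to F_*\Omega^*_{int}(H,\nabla)$.
\end{proposition}

\begin{proof}
The monomials $t^a$ with $a\in\{0,\dots,p-1\}^n$ form a basis of $F_*\sO_U$ over $\sO_{U'}$, and $t_i^p=t_i'$. By \eqref{twisting},
$$
F_*H=\bigoplus_at^aE,\qquad\nabla_i(t^ae)=t^a(a_i+\theta_i)e.
$$
Regard this as a grading by $(\Z/p)^n$. Each $t_i$ is a homogeneous operator, and each $\nabla_i$ is homogeneous of degree zero. So every $F_*H_I$ is a graded submodule, and $F_*\Omega^*_{int}(H,\nabla)$ is the direct sum of its homogeneous parts $C_a^*$, which are subcomplexes.

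Suppose that $a_i\neq0$ for some $i$. The contraction $\iota_i$ preserves $C^*_a$ by Lemma \ref{closure} (ii), and $\nabla\iota_i+\iota_i\nabla=\nabla_i$ by \eqref{Koszul}. On $C_a^*$ we have $\nabla_i^p=(a_i+\theta_i)^p=a_i$. Thus $\nabla_i$ is a null-homotopic automorphism of $C_a^*$, and $C_a^*$ is acyclic.

For $a=0$, note that the degree zero part of $t_{I-J}\nabla_JH$ is
$$
t_{I-J}\nabla_J\big(t_{I-J}^{p-1}E\big)=t'_{I-J}\theta_JE.
$$
So the degree zero part of $F_*H_I$ is $E_I$, and $\varphi$ is an isomorphism of complexes onto $C_0^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both $\Phi$ and $\sK^*$ are globally defined, so we may work on the chart. There $\zeta(\omega_i')=dy_i+\omega_i$, and therefore
\begin{equation}\label{expansion}
\Phi(\omega_I'\otimes e)=\sum_{J\subset I}\ \sum_{m\in\N^n,\,|m|\leq\ell}\pm\frac{y^m}{m!}\,dy_{I-J}\otimes\varphi(\omega_J'\otimes\theta^me),
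\end{equation}
where $dy_{I-J}=\bigwedge_{i\in I-J}dy_i$.

Let $e\in E_I$. Then $\theta^me\in E_I\subset E_J$ by Lemma \ref{closure} (i). By Proposition \ref{Cartier}, the second factor of each term of \eqref{expansion} lies in $\Omega^\bullet_{int}(H,\nabla)$. The first factor has weight at most $\ell+|I|$. Hence $\Phi$ sends $\Omega^q_{int}(E,\theta)$ into $F_*\sK^q$ for every $q<p-\ell$. Since it sends cocycles to cocycles by Lemma \ref{Phi}, it restricts to a morphism between the truncations.

Finally, \eqref{expansion} shows that $\rho\circ\Phi=\varphi$. Both $\rho$ and $\varphi$ are quasi-isomorphisms, by Lemma \ref{Poincare} and Proposition \ref{Cartier}, and they remain so after truncation. So the restriction of $\Phi$ is a quasi-isomorphism.
\end{proof}

\begin{remark}
Replacing every $E_I$ by $E$ and every $H_I$ by $H$, the same argument proves Theorem \ref{OVS}. The morphism $\Phi$ is the same in both cases. So the two isomorphisms are compatible with the inclusions $\Omega^*_{int}\subset\Omega^*$.
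\end{remark}

\section{$E_1$-degeneration and vanishing theorems}

\subsection{Periodic bundles}\label{sec periodic}
We now identify the schemes $X'$ and $X$ by the projection, so that $F$ becomes the absolute Frobenius. As $k$ is perfect, this does not change the dimensions of cohomology groups.

A \emph{periodic flow} consists of coherent logarithmic Higgs modules $(E^{(m)},\theta)$ and coherent logarithmic connections $(H^{(m)},\nabla)$, indexed by $m\in\Z/f$ for some $f\geq1$. Each $H^{(m)}$ carries a Griffiths transverse filtration $Fil$ of level $\leq p-1$, and
$$
(H^{(m)},\nabla)\cong C^{-1}(E^{(m)},\theta),\qquad Gr_{Fil}(H^{(m)},\nabla)\cong(E^{(m+1)},\theta).
$$
A de Rham or Higgs bundle is \emph{periodic} if it is a term of such a flow \cite[Definition 4.1]{SZ}. In that case all the terms are locally free of the same rank. Indeed, local freeness passes from $E^{(m+1)}$ to $H^{(m)}$, and from $H^{(m)}$ to $E^{(m)}$ because $F$ is faithfully flat. Submodules and quotients always carry the induced filtrations, and $Fil^a(\Omega^q_{\log}\otimes H)=\Omega^q_{\log}\otimes Fil^{a-q}H$.

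\subsection{Intersection adaptedness theorem}

\begin{theorem}[{\cite[Theorem 4.6]{SZ}}]\label{adapted}
Let $(H,\nabla,Fil)$ be a periodic de Rham bundle and $(E,\theta)=Gr_{Fil}(H,\nabla)$. Then $Gr_{Fil}\Omega^*_{int}(H,\nabla)=\Omega^*_{int}(E,\theta)$.
\end{theorem}

We work on a chart $U$. For $K\subset\{1,\dots,n\}$, let $D_K$ be the smooth subscheme $\bigcap_{i\in K}D_i$, with $D_\emptyset=U$. The operator $\nabla_K$ induces a linear endomorphism $N_K$ of $H|_{D_K}$ which sends $Fil^a$ into $Fil^{a-|K|}$. Its associated graded map is $\Theta_K=\theta_K|_{D_K}$. Sheng-Zhang obtain the properties of these maps from \cite[Theorem 2.1]{Fa}. We give directly the argument with ideals of minors, which goes back to Faltings.

\begin{lemma}\label{residue}
The cokernel of $\Theta_K$ is locally free, and $Gr_{Fil}(\im N_K)=\im\Theta_K$.
\end{lemma}

\begin{proof}
Work over a local ring of $D_K$, and fix $r\geq1$. In a periodic flow containing $H$, let $\mathfrak a_m$ be the ideal of $r\times r$ minors of $\Theta_K$ on $E^{(m)}$, and $\mathfrak b_m$ that of $N_K$ on $H^{(m)}$. The standard lifting identifies the second map with the Frobenius pullback of the first. So $\mathfrak b_m\subset\mathfrak a_m^p$.

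In a basis adapted to $Fil$, the matrix of $N_K$ on $H^{(m)}$ is block triangular, with rectangular blocks. Its block diagonal part is the matrix of $\Theta_K$ on $E^{(m+1)}$. A nonzero minor of the latter takes equally many rows and columns from each block, so it equals the corresponding minor of $N_K$. Thus
$$
\mathfrak a_{m+1}\subset\mathfrak b_m\subset\mathfrak a_m^p\subset\mathfrak a_m.
$$
By periodicity all these ideals coincide, and by Nakayama's lemma their common value is $0$ or $(1)$. As this holds for every $r$, the cokernels of $N_K$ and $\Theta_K$ are free of the same rank. The surjection $\coker\Theta_K\to Gr_{Fil}(\coker N_K)$ therefore has torsion kernel, so it is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adapted}]
We must show that $Gr_{Fil}(H_I)=E_I$. For $s\in Fil^{a+|J|}H$ with class $\bar s$, the class of $t_{I-J}\nabla_Js$ in $Gr^a_{Fil}H$ is $t_{I-J}\theta_J\bar s$. Hence $E_I\subset Gr_{Fil}(H_I)$.

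For $J,K\subset I$, the function $t_{I-J}$ vanishes on $D_K$ unless $K\subset J$. So $H_I$ restricts on $D_K$ into $\im N_K$. By Lemma \ref{residue}, every local section $e$ of $Gr_{Fil}(H_I)$ satisfies $e|_{D_K}\in\im\Theta_K$ for all $K\subset I$.

Suppose that $e$ vanishes on $D_K$ for all $K\subset I$ with $|K|>q$. This is an empty condition when $q=|I|$. For $K\subset I$ with $|K|=q$, the section $e|_{D_K}$ is then divisible by $t_{I-K}$, which is not a zero divisor on $D_K$. The quotient still lies in $\im\Theta_K$, because $\coker\Theta_K$ is locally free. So locally $e$ agrees on $D_K$ with $t_{I-K}\theta_Ke_K$ for some section $e_K$ of $E$. Then
$$
e-\sum_{K\subset I,\,|K|=q}t_{I-K}\theta_Ke_K
$$
is congruent to $e$ modulo $E_I$ and vanishes on $D_K$ for all $K\subset I$ with $|K|\geq q$. Repeating this down to $q=0$ leaves a section which vanishes on $U$. Hence $e\in E_I$.
\end{proof}

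\subsection{Degeneration and vanishing}

\begin{corollary}\label{BC}
Let $X$ be proper, and consider a periodic flow of bundles of rank $r$ with $n+r\leq p$. Then for every $m$:
\begin{itemize}
\item[(i)] the spectral sequence of $(\Omega^*_{int}(H^{(m)},\nabla),Fil)$ degenerates at $E_1$;
\item[(ii)] $\HH^i(X,\Omega^*_{int}(E^{(m)},\theta)\otimes L)=0$ for $L$ ample and $i>n$.
\end{itemize}
\end{corollary}

\begin{proof}
Commuting nilpotent matrices over the function field of $X$ can be made simultaneously strictly triangular. So each $E^{(m)}$ has level $\leq r-1$. Since $n<p-(r-1)$, Corollary \ref{comparison} holds without truncation.

For a line bundle $L$, put $h^i_m(L)=\dim\HH^i(X,\Omega^*_{int}(E^{(m)},\theta)\otimes L)$. Then
$$
h^i_m(L)=\dim\HH^i\big(X,F_*\Omega^*_{int}(H^{(m)},\nabla)\otimes L\big)\leq h^i_{m+1}(L^p).
$$
The equality is Corollary \ref{comparison}. The inequality compares the abutment of the spectral sequence of $Fil$ with its $E_1$-term, which is computed by Theorem \ref{adapted} and the projection formula.

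For $L=\sO_X$, periodicity forces equality for all $i$ and $m$, which is (i). For $L$ ample, iteration gives $h_m^i(L)\leq h^i_m(L^{p^{fs}})$ for every $s\geq1$. The intersection Higgs complex has coherent terms in degrees $0,\dots,n$. By Serre vanishing, the right side is zero for $i>n$ and large $s$. This is (ii).
\end{proof}

\end{document}
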